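# The weak Lefschetz property for complete intersections beyond degree 3d/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be an artinian complete intersection of four forms of degree $d$ in characteristic zero. We prove that multiplication by a general linear form $A_{t-1}\to A_t$ is injective for $t\le(9d-8)/5$. The previous range was $t<\lfloor(3d+1)/2\rfloor$. In $n$ variables we obtain a range that grows linearly with $n$. We also prove the weak Lefschetz property for six quadrics, and maximal variation of hyperplane sections for smooth cubic hypersurfaces of dimension at least four.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero and $R=k[x_1,\dots,x_n]$. Let $A=R/(f_1,\dots,f_n)$ be an artinian complete intersection of forms of degrees $d_i\ge2$, and put $h(i)=\dim A_i$.

We say that $A$ satisfies $\mathrm{Inj}(t)$ if multiplication by a general linear form $A_{t-1}\to A_t$ is injective. By duality, the weak Lefschetz property (WLP) is equivalent to $\mathrm{Inj}(t)$ for all $t\le(\sigma+1)/2$, where $\sigma=\sum(d_i-1)$. It is conjectured to hold always [RRR], and it does for $n\le3$ [HMNW].

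When all $d_i=d$, the best previous results are the following.

* For $n=4$, Boij, Migliore, Miró-Roig and Nagel [BMMN1] proved $\mathrm{Inj}(t)$ for $t<\lfloor(3d+1)/2\rfloor$, and the WLP for $d=3,4,5$. Their October 2026 paper [BMMN2] records this as the best known result in four variables.
* For $n\ge5$, [BMMN2] proves $\mathrm{Inj}(t)$ for $t\le(3d-1)/2$, improving on Alzati–Re [AR] and Beorchia–Miró-Roig [BM]. This range does not grow with $n$.
* For quadrics, the WLP is known for $n\le5$ [AR].

Our main result is the following.

**Theorem A.** *If $n=4$ and all $d_i=d$, then $\mathrm{Inj}(t)$ holds for all $t\le(9d-8)/5$.*

This improves [BMMN1] for every $d\ge6$, that is, in every open case. The number of undecided degrees $t\le 2d-2$ drops from $\lfloor d/2\rfloor-1$ to $\lceil(d-2)/5\rceil$. The theorem applies in particular to Jacobian rings of smooth surfaces of degree $d+1$ in $\mathbb P^3$. We do not prove the full WLP for $d\ge6$.

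The method also gives two results in more variables.

**Theorem B.** *For arbitrary $n$ and $d_i$, $\mathrm{Inj}(e+1)$ holds whenever $h(e)^2<\sum_{i\ge e}h(i)$. In particular, if $d=(d_1\cdots d_n)^{1/n}$, then $\mathrm{Inj}(t)$ holds for all $t\le1+n\sqrt d/14$.*

**Theorem C.** *Every complete intersection of $n\ge6$ quadrics in $n$ variables satisfies $\mathrm{Inj}(3)$. In particular, it has the WLP if $n=6$.*

By a criterion of Beauville (see [BMMN2, §1]), the hyperplane sections of a smooth cubic in $\mathbb P^N$, $N\ge4$, vary maximally in moduli if and only if its Jacobian ring satisfies $\mathrm{Inj}(3)$. So Theorem C gives maximal variation for all smooth cubics with $N\ge5$. This is the case left open by [AR] (cubics with $N=4$) and [BMMN2] (degree at least $4$).

**Method and credits.** We differentiate the kernel of a generic linear form with respect to the coefficients of that form. This idea is classical in restriction and lifting problems [GP, HU], and was applied to Lefschetz properties in [AR, BFP]. The use of syzygy bundles comes from [HMNW], and minors of pairs of syzygies appear in [BMMN2].

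We combine this with a growth inequality for ideals of $A$ (Proposition 2.1), proved using generalized Clifford algebras [Ch, HUB]. A matching property of this kind was deduced from the Eisenbud–Green–Harris conjecture in [HWW]. I also recall commuting linear forms with noncommutative coefficients being used in a 2026 announcement by OpenAI on that conjecture, which I could not verify or consult. I claim no priority for Proposition 2.1, and it is proved below without assuming the conjecture.

## 2. Growth of ideals

**Proposition 2.1.** *Let $A$ be a graded artinian complete intersection over any field of characteristic zero, and let $J\subset A$ be a homogeneous ideal. Then $\dim J_i/h(i)$ is nondecreasing for $0\le i\le\sigma$.*

*Proof.* We may assume the field $k$ is algebraically closed. For monomial ideals of $A'=k[y_1,\dots,y_n]/(y_1^{d_1},\dots,y_n^{d_n})$, the assertion is the classical normalized matching property of a product of chains [En, §4.6]. We reduce to this case.

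Write a form $f$ of degree $d$ as $\sum_{j=1}^N l_j^d$ with $l_j$ linear, and let $\zeta$ be a primitive $d$-th root of unity. On the vector space with basis $e_v$, $v\in(\mathbb Z/d)^N$, define
$$C_je_v=\zeta^{v_1+\dots+v_{j-1}}e_{v+\epsilon_j},$$
where $\epsilon_j$ is the $j$-th unit vector. Then $C_j^d=1$, and $C_{j'}C_j=\zeta C_jC_{j'}$ for $j<j'$. The $q$-binomial theorem gives $(\sum l_jC_j)^d=f\cdot\mathrm{Id}$.

Do this for each $f_i$, and let $W$ be the tensor product of the $n$ vector spaces. Put $m=\dim W$. We obtain *commuting* matrices of linear forms $Y_1,\dots,Y_n$, acting on $W\otimes R$, with $Y_i^{d_i}=f_i\cdot\mathrm{Id}$.

Let $y_i$ act as $Y_i$. The sequence $y_1^{d_1},\dots,y_n^{d_n}$ is regular on $W\otimes R$, with finite-dimensional quotient $W\otimes A$. Thus $W\otimes R$ is a finitely generated graded $k[y]$-module of depth $n$, so it is free. Its Hilbert series forces $W\otimes R\cong k[y]^m$. Therefore $W\otimes A\cong(A')^m$ as graded $k[y]$-modules.

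Now $W\otimes J$ is a graded submodule of $(A')^m$. Its initial submodule for a monomial order has the same Hilbert function and is a direct sum of $m$ monomial ideals of $A'$. Summing the inequalities for these ideals proves the result. ∎

## 3. Differentiating the kernel

Let $F=k(a_1,\dots,a_{n-1})$ be a rational function field. A subscript $F$ denotes extension of scalars. Put
$$\ell=x_n+\sum_{i<n}a_ix_i,\qquad K_e=\ker\big(\ell:(A_F)_e\to(A_F)_{e+1}\big).$$
Then $\mathrm{Inj}(e+1)$ holds if and only if $K_e=0$.

The derivations $\partial_i=\partial/\partial a_i$ act $R$-linearly on $R_F$ and $A_F$. The derivations
$$D_{ij}=x_i\partial_j-x_j\partial_i\qquad(i,j<n)$$
kill $\ell$, so they map $K_e$ to $K_{e+1}$. Differentiating $\ell u=0$ gives, for every multi-index $\alpha$,
$$\ell\,\partial^\alpha u=-\sum_i\alpha_i\,x_i\,\partial^{\alpha-\epsilon_i}u\qquad(u\in K_e).\tag{1}$$

**Lemma 3.1.** *Suppose $h(e)\le h(e+1)$, and let $W\subset K_e$ be a nonzero $F$-subspace. Then $D_{ij}w\notin R_1W$ for some $w\in W$ and some $i,j$.*

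*Proof.* Suppose not. Let $U_r\subset(A_F)_e$ be the $F$-span of all $\partial^\alpha w$ with $w\in W$ and $|\alpha|\le r$. Put $U_{-1}=0$ and $U=\bigcup U_r$. We show by induction on $r$ that $R_1U_r\subset\ell U$.

Fix $w\in W$ and $\alpha$ with $|\alpha|=r+1$. For $\alpha_i>0$ put $v_i=x_i\partial^{\alpha-\epsilon_i}w$. For two distinct such indices,
$$v_i-v_j=\partial^{\alpha-\epsilon_i-\epsilon_j}D_{ij}w\in R_1U_{r-1}\subset\ell U.$$
By (1), also $\sum\alpha_iv_i\in\ell U$. Hence $(r+1)v_i\in\ell U$. This proves $x_iU_r\subset\ell U$ for $i<n$, and the case $i=n$ follows from the definition of $\ell$.

Thus $\dim R_1U\le\dim\ell U<\dim U$, since $\ell$ kills $W\subset U$. This contradicts Proposition 2.1 for the ideal of $A_F$ generated by $U$. ∎

**Lemma 3.2.** *If $u\in K_e$, then $\dim_F(uA_F)\le h(e)$.*

*Proof.* By (1) and induction, $\ell^r\partial^\alpha u=(-1)^r r!\,x^\alpha u$ for $|\alpha|=r$. Let $U_r\subset(A_F)_e$ be the span of the derivatives of $u$ of order at most $r$. Since $\ell u=0$, we get $\ell^rU_{r-1}=0$ and $\ell^rU_r=(uA_F)_{e+r}$. Hence $\dim(uA_F)_{e+r}\le\dim U_r/U_{r-1}$. Sum over $r$. ∎

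**Proof of Theorem B.** If $0\ne u\in K_e$, Proposition 2.1 gives $\dim(uA_F)_i\ge h(i)/h(e)$ for $i\ge e$. Lemma 3.2 then gives $\sum_{i\ge e}h(i)\le h(e)^2$. This proves the first assertion.

For the second, put $b=\sqrt d/14>1/10$ and let $0\le e\le bn$. We have $\binom{n+e}{e}z^e(1-z)^n\le1$ for $z=b/(1+b)$. The function $(1+1/b)^{1+b}$ is decreasing, and $11^{11/10}<14$. Hence
$$\binom{n+e}{e}\le\big(b(1+1/b)^{1+b}\big)^n<(14b)^n=d^{n/2}.$$
Therefore
$$h(e)^2+\sum_{i<e}h(i)\le\Big(\sum_{i\le e}h(i)\Big)^2\le\binom{n+e}{e}^2<d^n=\dim A,$$
and the first assertion applies. ∎

**Proof of Theorem C.** If $0\ne u\in K_2$, then $uA_F$ is, up to shift, a Gorenstein quotient of $A_F$ of socle degree $n-2$. Its dimension is at most $\binom n2$ by Lemma 3.2. So it suffices to show that every graded Gorenstein quotient $C$ of $A_F$ of socle degree $s\ge4$ has $\dim C>\binom{s+2}2$.

Let $m=\dim C_1$. Then $C$ is a quotient of a complete intersection of $m$ quadrics in $m$ variables, so $s\le m$. If $s=m$, then $C$ equals that complete intersection, and $\dim C=2^s>\binom{s+2}2$.

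Suppose $m\ge s+1$. If $s=4$, then $\dim C_3=m\ge5$, so $\dim C_2\ge4$ by Macaulay's bound. Thus $\dim C\ge16>\binom62$. If $s>4$, choose $0\ne x\in C_1$. The algebra $C/(0:x)$ is Gorenstein of socle degree $s-1$, so by induction
$$\dim C=\dim xC+\dim C/xC>\binom{s+1}2+m\ge\binom{s+2}2.$$

Finally, $\mathrm{Inj}(3)$ implies injectivity in lower degrees, since $A$ has no socle there. For $n=6$ this is the WLP. ∎

## 4. Four variables: the set-up

From now on $n=4$ and all $d_i=d$. Let $S=R_F/(\ell)=F[x_1,x_2,x_3]$, let $Q$ be its fraction field, and let $H=\operatorname{Proj}S$ be the generic plane. The $D_{ij}$ act on $S$ and $Q$, kill the image of $R$, and satisfy
$$x_1D_{23}+x_2D_{31}+x_3D_{12}=0.\tag{2}$$
They act on vectors coordinatewise. In what follows, "derivatives" refers to the $D_{ij}$.

Let $E=\ker(\mathcal O(-d)^4\xrightarrow{f}\mathcal O)$ be the syzygy bundle on $\mathbb P^3$, and put
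$$M=H^0_*(E_H)=\ker\big(S(-d)^4\xrightarrow{f}S\big).$$
We have $H^1_*(E)=A$, and $H^0(E(t))=0$ for $t<2d$. So the restriction sequence gives
$$M_t\cong K_{t-1}\qquad(t\le2d-1).\tag{3}$$
Explicitly, lift a syzygy $m$ to $\tilde m\in R_F^4$ and send it to the class of $(\tilde m\cdot f)/\ell$. This map commutes with multiplication by $S$ and with the $D_{ij}$.

Call a graded submodule of a shift of $S^4$ *horizontal* if it is stable under the $D_{ij}$.

**Lemma 4.1.** *For $i=1,2,3$, the ring $S[1/x_i]$ is a flat extension of $R$. If $P$ is horizontal, then $P[1/x_i]$ is generated by $P\cap R^4$.*

*Proof.* Take $i=1$. Solving $\ell=0$ for $a_1$ shows that $S[1/x_1]$ is a localization of the polynomial ring $R'=R[1/x_1][a_2,a_3]$. On $R'$, the operators $x_1^{-1}D_{12}$ and $x_1^{-1}D_{13}$ are the partial derivatives with respect to $a_2$ and $a_3$.

The $R'$-module $P[1/x_1]\cap(R')^4$ generates $P[1/x_1]$ and is stable under these two derivatives. By Taylor's formula it contains the coefficients, with respect to $a_2,a_3$, of each of its elements. After multiplication by a power of $x_1$, these coefficients lie in $P\cap R^4$. ∎

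Let $t_0$ be the initial degree of $M$. If $t_0\ge2d-1$, Theorem A follows from (3). So assume
$$j:=2d-1-t_0\ge1.$$
We will prove
$$d\ge5j-2.\tag{$*$}$$
This says $t_0\ge(9d-7)/5$, which gives Theorem A by (3).

Choose $0\ne s\in M_{t_0}$. Let $P^\circ\subset M$ be the submodule generated by $s$ and all its iterated derivatives. Put $V=QP^\circ$ and $r=\dim_QV\le3$.

By minimality of $t_0$, the entries of $s$ have no common factor. If $r=1$, it follows that every $D_{ij}s$ lies in $S_1s$, contradicting Lemma 3.1. So $r$ is $2$ or $3$. Define
$$P=\begin{cases}M\cap V&\text{if }r=2,\\ \text{the saturation of }P^\circ\text{ with respect to }(x_1,x_2,x_3)&\text{if }r=3.\end{cases}$$
In both cases $P$ is horizontal and saturated, has initial degree $t_0$, and spans $V$. By Lemma 4.1, $P=H^0_*(\mathcal G_H)$, where $\mathcal G\subset E$ is the sheaf on $\mathbb P^3$ associated with $P\cap R^4$.

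Let $G_t\subset\mathcal G_H$ be the subsheaf generated by $P_t$, and let $\rho_t$ be its rank. With dimensions taken over $F$, put
$$p(t)=\dim P_t,\qquad c(t)=p(t)-p(t-1),$$
$$\nu_t=\dim P_{t+1}/S_1P_t,\qquad\beta_t=\dim S_1P_t-2p(t)+p(t-1).$$
Then
$$c(t_0)\ge1,\qquad c(t+1)-c(t)=\beta_t+\nu_t.\tag{4}$$

**Lemma 4.2.** *Let $t\ge t_0$.*

1. *$\beta_t\ge\rho_t$. If equality holds, then $G_t$ is $t$-regular and $c(t)=\rho_t(t+1)+c_1(G_t)$.*
2. *If $\rho_t<r$, then $\rho_{t+1}>\rho_t$ and $\nu_t\ge2$.*
3. *If $t\le2d-2$, then $\nu_t\ge1$.*
4. *$c(2d-1)\le d$.*

*Proof.* (1) Let $L=\{z=0\}\subset H$ be a general line. Then $G_t|_L$ is locally free and injects into $\mathcal G_H|_L$. The space $N=P_t/zP_{t-1}$ has dimension $c(t)$, embeds in $H^0(G_t|_L(t))$, and generates that bundle. So there is an exact sequence
$$0\to\bigoplus_{i=1}^{c(t)-\rho_t}\mathcal O_L(-b_i)\to N\otimes\mathcal O_L\to G_t|_L(t)\to0,\qquad b_i\ge1.$$
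The image of $N\otimes H^0(\mathcal O_L(1))$ is $S_1P_t/zP_t$, which has dimension $\beta_t+c(t)$. By the sequence, this dimension is also $2c(t)-\#\{i:b_i=1\}$. Hence
$$\beta_t=\rho_t+\#\{i:b_i\ge2\}.$$

Suppose all $b_i=1$. Taking degrees gives the formula for $c(t)$. The restriction $H^0(G_t(m))\to H^0(G_t|_L(m))$ is onto for $m\ge t$, and $H^1(G_t|_L(m))=0$ for $m\ge t-1$. So multiplication by $z$ is injective on $H^1(G_t(m))$ for $m\ge t-1$, and on $H^2(G_t(m))$ for $m\ge t-2$. By Serre vanishing these groups are zero. Thus $G_t$ is $t$-regular.

(2) The space $QP_t$ contains $s$ and is smaller than $V$, so it is not stable under derivatives. Choose $m\in P_t$ with some $D_{ij}m\notin QP_t$. This already gives $\rho_{t+1}>\rho_t$.

If the images of the three derivatives of $m$ in $V/QP_t$ were $F$-multiples of one nonzero vector, then by (2) a nonzero linear form would kill that vector. This is impossible in a $Q$-vector space. So $\nu_t\ge2$.

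(3) Apply Lemma 3.1 to $P_t\subset K_{t-1}$, using (3) and the fact that $h$ increases up to degree $2d-2$.

(4) Since $P$ is saturated, a general linear form $z$ is a nonzerodivisor on $M/P$. So $P/zP$ embeds in $M/zM$, and
$$c(2d-1)\le\dim K_{2d-2}-\dim K_{2d-3}.$$
The two maps defining these kernels are dual to each other, so they have the same rank. The right side is therefore
$$h(2d-2)-h(2d-3)=\binom{2d}2-4\binom d2=d.\qquad∎$$

We also need the defect
$$\eta(t)=r(t+1)+c_1(\mathcal G)-c(t).$$
By Riemann–Roch, $r(t+1)+c_1(\mathcal G)$ is the first difference of $\chi(\mathcal G_H(t))$. So $\eta(t)=0$ for $t\gg0$, and
$$p(m)-\chi(\mathcal G_H(m))=\sum_{t>m}\eta(t).\tag{5}$$
Since $\eta(t)-\eta(t+1)=\beta_t+\nu_t-r$, Lemma 4.2(1) gives the following.

**Lemma 4.3.** *If $\rho_t=r$, then $\eta(t)\ge\eta(t+1)\ge0$. If moreover $\eta(t)=\eta(t+1)$, then $\nu_t=0$ and $\eta(t)=c_1(\mathcal G)-c_1(G_t)$.* ∎

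## 5. The case $r=2$

Here $E/\mathcal G$ is torsion free of rank one. Write it as $\mathcal I_\Gamma(\delta-d)$, where $\Gamma\subset\mathbb P^3$ has codimension at least two. Then $c_1(\mathcal G)=-3d-\delta$.

Since $H^1(\mathcal O(\delta-d))=0$, the map $E\to\mathcal O(\delta-d)$ extends to $\mathcal O(-d)^4$. It is therefore given by forms $g=(g_1,\dots,g_4)$ of degree $\delta\ge0$. The Koszul syzygies generate $E$, so $\mathcal I_\Gamma$ is generated by the minors
$$q_{ab}=f_ag_b-f_bg_a.$$
In particular the $g_a$ have no common factor. Let $Z$ be the finite scheme cut out by $\Gamma$ on $H$.

**Lemma 5.1.** $\deg Z\le\delta(d+\delta)^2/d$.

*Proof.* Let $X\to\mathbb P^3$ be a birational morphism, with $X$ smooth and projective, that resolves the rational maps given by $(g_a)$ and $(q_{ab})$. Let $\lambda$ be the pullback of the hyperplane class of $\mathbb P^3$. Let $\mu$ and $\xi$ be the pullbacks of the hyperplane classes under the two resolved maps. All three classes are nef.

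The class $\delta\lambda-\mu$ is effective and exceptional. Hence
$$\lambda^2\mu=\delta,\qquad\lambda\mu^2\le\delta^2,\qquad\mu^3\le\delta^3.$$

On $X$, the vectors $f$ and $g$ induce nowhere vanishing sections of $\mathcal O(d\lambda)^4$ and $\mathcal O(\mu)^4$. Their wedge product vanishes along an effective divisor $Y$, and $\xi=d\lambda+\mu-Y$. On each component of $Y$ the two sections are proportional, so $d\lambda-\mu$ restricts trivially to that component. Consequently
$$d\,\lambda\xi^2\ \ge\ (d\lambda-\mu)\xi^2=(d\lambda-\mu)(d\lambda+\mu)^2\ \ge\ d^3+d^2\delta-d\delta^2-\delta^3=(d-\delta)(d+\delta)^2.$$

On a general plane, two general linear combinations of the $q_{ab}$ meet in a scheme of length $(d+\delta)^2$. This scheme contains the plane section of $\Gamma$, and it has $\lambda\xi^2$ points outside $\Gamma$. So $\deg Z\le(d+\delta)^2-\lambda\xi^2$, and the lemma follows. ∎

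**Proposition 5.2.** *If $r=2$, then $c(2d-1)<d/2$ and $d>6j+2$.*

*Proof.* By Lemma 4.2(2), $\rho_t=2$ for $t\ge t_0+1$, and hence for $t\ge2d-1$. Put $w=d-c(2d-1)$ and $y=\eta(2d-1)$. Then $y=w-\delta\ge0$.

Outside $\Gamma$, the sheaf $\mathcal G$ is the kernel of the rank two matrix with rows $f$ and $g$. There it is generated by the vectors $q_{bc}e_a+q_{ca}e_b+q_{ab}e_c$, which have degree $2d+\delta$ in $S(-d)^4$. Thus $c_1(G_t)=c_1(\mathcal G)$ for $t\ge2d+\delta$.

By Lemma 4.3, $\eta$ is nonincreasing from degree $2d-1$ on, and from degree $2d+\delta$ on it strictly decreases until it reaches zero. So (5) gives
$$p(2d-1)-\chi(\mathcal G_H(2d-1))\le\delta y+\frac{y(y+1)}2=\frac{w^2+w-\delta^2-\delta}2.$$
On the other hand, $p(2d-1)\ge c(2d-1)=d-w$. Since $\chi(E_H(2d-1))=d$, we also have
$$\chi(\mathcal G_H(2d-1))=d-\binom{d+\delta+1}2+\deg Z.$$
Substituting these and using Lemma 5.1, we obtain
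$$d^2+d\le w^2+3w+2\delta(\delta-1)+\frac{2\delta^3}d\le3w^2+w+\frac{2w^3}d.$$
The second inequality holds because $0\le\delta\le w$ are integers. If $w\le d/2$, the right side is at most $d^2+d/2$, a contradiction. So $c(2d-1)<d/2$.

Finally, Lemma 4.2 gives $\beta_t+\nu_t\ge3$ for $t_0\le t\le2d-2$, whether $\rho_t$ is $1$ or $2$. By (4), $c(2d-1)\ge1+3j$. Hence $d>6j+2$. ∎

In particular $(*)$ holds when $r=2$.

## 6. The case $r=3$

Call a degree $t$ *exceptional* if
$$t_0+1\le t\le2d-2,\qquad\rho_t=\beta_t=3,\qquad\nu_t=1.$$
By Lemma 4.2, $\rho_{t_0+1}\ge2$, and $\rho_t=3$ for $t\ge t_0+2$. The same lemma shows that, for $t_0\le t\le2d-2$,
$$c(t+1)-c(t)\ge\begin{cases}3&\text{if }t=t_0,\\4&\text{if }t\ge t_0+1,\\5&\text{if }t\ge t_0+2\text{ and }t\text{ is not exceptional.}\end{cases}\tag{6}$$

Suppose there is no exceptional degree. For $j\ge2$, Lemma 4.2(4) and (6) give
$$d\ge c(2d-1)\ge1+3+4+5(j-2)=5j-2.$$
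For $j=1$ they give $d\ge4$. So $(*)$ holds in this case.

It remains to treat the case where an exceptional degree exists.

**Lemma 6.1.** *If there is an exceptional degree $t$, then $c_1(\mathcal G)\le-5d$.*

*Proof.* **Step 1: $G_{t+1}$ is $(t+1)$-regular.** Write $P_{t+1}=S_1P_t\oplus Fv$. By Lemma 3.1, some $m\in P_t$ has a derivative outside $S_1P_t$. Applying (2) to $m$ gives a nonzero linear form $z$ with $zv\in S_2P_t$. Hence $\dim S_1P_{t+1}\le\dim S_2P_t+2$, and
$$\beta_{t+1}\le\dim S_2P_t-2\dim S_1P_t+\dim P_t.$$
The sheaf $G_t$ is $t$-regular and $H^0(G_t(t))=P_t$, so $\dim S_iP_t=\chi(G_t(t+i))$ for $i\ge0$. The right side is therefore $\operatorname{rank}G_t=3$. Lemma 4.2(1) proves the claim.

It follows that the module $SP_{t+1}=\bigoplus_{i\ge t+1}H^0(G_{t+1}(i))$ has a linear presentation.

**Step 2: a pairing.** Let $T_i=\bigwedge^i(S(-d)^4)$ be the Koszul complex of $f$ over $S$, with differential $\kappa$. The ideal $(f)S$ has grade three, so the Koszul homology vanishes in homological degrees $\ge2$. In particular, the kernel of $\kappa$ on $T_3\cong S(-3d)^4$ is generated by one vector $f^*$. It has degree $4d$ and coordinates $\pm f_a$.

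For homogeneous $m,m'\in M$ with $\deg m+\deg m'<4d$, there is thus a unique $\omega(m,m')\in T_3$ of that degree such that
$$\kappa\,\omega(m,m')=m\wedge m'.$$
By uniqueness, $\omega$ is alternating and $S$-bilinear, and satisfies
$$D_{ij}\,\omega(m,m')=\omega(D_{ij}m,m')+\omega(m,D_{ij}m'),\tag{7}$$
as long as all total degrees involved are less than $4d$.

Since $2t+3<4d$, the restriction of $\omega$ to $P_{t+1}\times P_{t+1}$ respects linear relations. By Step 1, it extends to an alternating $S$-bilinear map on $SP_{t+1}$. Tensoring with $Q$ gives
$$\theta:\textstyle\bigwedge^2V\to T_3\otimes Q,\qquad\kappa\theta=\mathrm{id}.$$
Multiplying by powers of $x_1$ shows that $\theta$ agrees with $\omega$ on all pairs of homogeneous elements of $P$ of degree at most $t+1$.

The image $\Theta$ of $\theta$ is a hyperplane in $Q^4$ that does not contain $f^*$. Since $\rho_t=3$, it is spanned by $\omega(P_t,P_t)$. By (7) it is stable under derivatives. By Lemma 4.1, applied to $\Theta\cap T_3$, it is spanned by homogeneous vectors of $R^4$.

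So $\Theta$ is the kernel of a functional $g$ whose coefficients are forms in $R$, of equal degree and without common factor. They have no common factor in $S$ either, since $H$ is generic. Put $q=g(f^*)$. This is a nonzero form in $R$ of degree at least $d$.

**Step 3: the index of $P$ in $M$.** Let $\pi$ be a prime factor of $q$ in $S$, with multiplicity $b$. Let $O$ be the localization of $S$ at the prime $(\pi)$, a discrete valuation ring. Since $D_{ij}q=0$ and the characteristic is zero, $\pi$ divides $D_{ij}\pi$. So the $D_{ij}$ act on $P_O/\pi P_O$, which is a three-dimensional space over the residue field.

This space is spanned by the iterated derivatives of $s$. The spans of the derivatives of order at most $i$ increase strictly with $i$ until they fill the space. So derivatives of order at most two suffice, and by Nakayama's lemma they generate $P_O$. They have degree at most $t_0+2\le t+1$.

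Over $O$ the Koszul complex is split exact, so $\kappa$ identifies $(T_3)_O/Of^*$ with $\bigwedge^2M_O$. Hence $g$ induces a surjection
$$\varphi:\textstyle\bigwedge^2M_O\to O/(\pi^b).$$
It vanishes on $\bigwedge^2P_O$, because $\omega(m,m')\in\Theta$ for any two of the generators just found.

Choose a basis $v_1,v_2,v_3$ of $M_O$ such that the $\pi^{b_i}v_i$ form a basis of $P_O$. Some $\varphi(v_i\wedge v_{i'})$ is a unit, so $b_i+b_{i'}\ge b$. Thus $M_O/P_O$ has length at least $b$.

Summing over the prime factors of $q$, weighted by their degrees, gives
$$c_1(E)-c_1(\mathcal G)\ge\deg q\ge d.$$
Since $c_1(E)=-4d$, the lemma follows. ∎

**Proposition 6.2.** *If there is an exceptional degree, then $d\ge6j-1$.*

*Proof.* Put $y=\eta(2d-1)\ge0$. Lemma 6.1 gives
$$d\ge c(2d-1)+y.\tag{8}$$

Suppose $t\ge2d-1$ and $\eta(t)=\eta(t+1)$. By Lemma 4.3, $\nu_t=0$, so $SP_t$ is horizontal. Its saturation is horizontal and contains $s$, so it equals $P$. Thus $G_t=\mathcal G_H$, and Lemma 4.3 gives $\eta(t)=0$. So $\eta$ strictly decreases from degree $2d-1$ until it reaches zero.

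Also $H^2(\mathcal G_H(2d-2))=0$. Indeed, for an exceptional degree $t\le 2d-2$, the sheaf $G_t$ is $t$-regular and $\mathcal G_H/G_t$ is torsion. Therefore (5) gives
$$h^1(\mathcal G_H(2d-2))\le y(y+1)/2.\tag{9}$$

Let $J\subset A$ be the image of $H^1_*(\mathcal G)\to H^1_*(E)=A$. It is a homogeneous ideal. Consider the map
$$\ell:(J_F)_{2d-3}\to(J_F)_{2d-2},$$
and compare the restriction sequences of $\mathcal G$ and $E$. By (3), the kernel of this map contains a copy of $P_{2d-2}$. Its cokernel is a quotient of a subspace of $H^1(\mathcal G_H(2d-2))$.

Proposition 2.1 gives $\dim J_{2d-3}\le\dim J_{2d-2}$, so the kernel is no larger than the cokernel. Together with (9), this yields
$$p(2d-2)\le y(y+1)/2.$$

By (6), $c(t_0+i)\ge4i$ for $1\le i\le j$. Hence
$$c(2d-1)\ge4j,\qquad p(2d-2)=\sum_{i=0}^{j-1}c(t_0+i)\ge1+2j(j-1).$$
It follows that $y(y+1)\ge4j^2-4j+2>(2j-2)(2j-1)$, so $y\ge2j-1$. Now (8) gives $d\ge6j-1$. ∎

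Thus $(*)$ holds in every case, and Theorem A is proved. ∎
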